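\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cE{{\cal E}}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\begin{document}

\title{BEYOND LINEAR RESPONSE: THE CLASSICAL KINETIC THEORY OF
SELFINTERACTING SCALAR FIELDS TO ALL ORDERS IN THE AMPLITUDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalised one-loop dynamics of a scalar field in the broken phase is
compared with a classical gas of particles of variable mass, without linearising
in the background. For backgrounds whose momenta are at most a fixed multiple of
their switching rate, the series of all retarded response functions is shown to
converge up to an amplitude independent of the frequency scale. Its sum equals
the source of the gas plus the Coleman--Weinberg term, with an explicit error of
second order in the ratio of frequency to mass. Local corrections transported
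along the particle trajectories make the error exponentially small for bounded
frequencies. The same accuracy is proved for the self-consistent solution of the
driven field equation, around any massive thermal equilibrium at which the
effective potential has positive curvature.
\end{abstract}

\section{Effective equation and slow backgrounds}

We consider a real scalar field driven by an external source $J$,
\be
L=\frac12(\partial\varphi)^2-\frac12m^2\varphi^2-\frac{\lambda}{24}\varphi^4+J\varphi .
\ee
Write $\varphi=\tilde\Phi+\phi$ with $\langle\phi\rangle=0$, and
$\tilde\Phi=\bar\Phi+\Phi(x)$, where $\bar\Phi\neq0$ is the constant solution for
$J=0$. The one-loop effective theory consists of the equations
\be
(\partial^2+m^2)\tilde\Phi+\frac\lambda6\tilde\Phi^3
+\frac\lambda2\tilde\Phi\langle\phi^2\rangle=J,\qquad
(\partial^2+M_{loc}^2)\phi=0,
\label{eom}
\ee
\be
M_{loc}^2=m^2+\frac\lambda2\tilde\Phi^2=M^2+w(x),\qquad
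w=\lambda\bar\Phi\Phi+\frac\lambda2\Phi^2 .
\ee
Throughout we assume $M^2=m^2+\lambda\bar\Phi^2/2>0$.

Patk\'os and Sz\'ep \cite{PS} showed that the part of $\langle\phi^2\rangle$
linear in a soft $\Phi$, including its Landau damping, is reproduced by a
classical gas of particles of mass $M_{loc}$. Jakov\'ac {\it et al.} \cite{JPPS}
gave a local form of this linear source at all momenta, and left the non-linear
part of the source for future work. The non-linear kinetic equation itself is well
known. It is obtained by truncating a gradient expansion \cite{MD,JKP} or by a
world-line saddle point \cite{JJVW}, and is in current use for phase transitions
\cite{walls}. These derivations do not bound the neglected terms. Rigorous Vlasov
limits are known for Hartree and Schr\"odinger equations \cite{rigorous,multi},
where there is neither pair creation nor a vacuum term to renormalise.

Our aim is to prove the equivalence for the {\it complete non-linear} theory
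(\ref{eom}), with no ultraviolet cutoff and with bounds on the error. To our
knowledge no such result has been available. It is contained in
Eqs.~(\ref{kernel}), (\ref{summed}) and (\ref{kin}) for a given background, and in
Eq.~(\ref{self}) for the self-consistent field.

Retarded response is naturally described by complex frequencies. For
$K=(\omega,{\bf k})$ with real ${\bf k}$ put $\gamma=\Im\omega>0$ and
$|K|^2=|\omega|^2+{\bf k}^2$. Products such as $Kx$ and $K^2$ are Minkowskian. We
fix $\kappa\ge1$ and consider real backgrounds
\be
w(x)=\int\hat w(dK)\,e^{-iKx},\qquad |K|\le\kappa\gamma\ \hbox{ on the support of }\hat w ,
\label{class}
\ee
at times $t\le0$. The norm $\|w\|=\int|\hat w(dK)|$ bounds $|w(x)|$. A bar, as in
$\overline{\gamma^{2N}}$, denotes the mean with weight $|\hat w|/\|w\|$. We assume
that these moments are finite and that $\gamma$ stays away from zero on the
support. The cone $|K|\le\kappa\gamma$ is closed under addition, so the class is
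closed under products. Slowing down a background, $w(x)\to w(\epsilon x)$, changes
neither $\kappa$ nor $\|w\|$.

Any band-limited signal with integrable spectrum, switched on by a factor
$e^{\gamma t}$, is of this form. So are pulses which switch off again. For
$\exp(-[(t+t_0)^2+{\bf x}^2]/\tau^2)$ with $t_0\ge0$, take $\kappa=3+t_0/\tau$ and
move the frequency contour to
\[
(\kappa-1)\gamma\tau=1+u,\qquad u=\tau(|\Re\omega|+|{\bf k}|).
\]
This surface lies in the cone. On it the Fourier transform is bounded by a
constant times $\tau^4\exp[-u^2/8+(1+u)^2/16+1+u]$, so the norm is bounded
independently of $t_0$ and $\tau$.

A functional $X$ of $w$ will be described by its kernels $X^{(r)}$:
\be
X(x)=\sum_r\int X^{(r)}(K_1,\dots,K_r)\prod_{j=1}^r\hat w(dK_j)e^{-iK_jx},
\qquad\Gamma=\gamma_1+\dots+\gamma_r .
\ee
We do not symmetrise the kernels; doing so would preserve all the bounds below.

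\section{The phase of the high frequency modes}

Let $p=(E,{\bf p})$ with $E^2={\bf p}^2+M^2$, and let $\chi_p$ be the solution of
the second equation of (\ref{eom}) which approaches $e^{-ipx}$ in the remote past.
For a homogeneous initial state with occupation numbers $n({\bf p})\ge0$ and no
pair correlations,
\be
\langle\phi^2(x)\rangle=\int\frac{d^3p}{(2\pi)^3E}\Big(n+\frac12\Big)|\chi_p(x)|^2 .
\label{modesum}
\ee
We require only that $\nu=\int d^3p\,n/((2\pi)^3E)$ be finite. This allows the cut
Bose--Einstein distribution of Ref.~\cite{PS}, as well as anisotropic ones.

Each order of the Born series for $\chi_p$ brings a factor of size $w/(M\gamma)$,
which is large for a slow background. We therefore expand the phase, as in the
WKB treatment of non-linear Schr\"odinger equations \cite{WKB}. That a one-sided
spectrum leads to a convergent recursion is an idea familiar from Gasymov's
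potentials \cite{Gas}. Introduce a parameter $s$ which counts gradients, and solve
\be
(\partial S)^2+is\,\partial^2S=M^2+w,\qquad S=px+iF_s .
\label{ric}
\ee
Then $e^{-iS/s}$ obeys $(s^2\partial^2+M_{loc}^2)\chi=0$, and the physical mode is
obtained at $s=1$. With $V=i\partial F_s$ and $h=w-V^2$, Eq.~(\ref{ric}) reads in
momentum space
\be
F_s=\frac{h}{d_s(K)},\qquad V=\frac{K\,h}{d_s(K)},\qquad d_s(K)=2pK+sK^2 .
\ee
Hence $h^{(1)}=1$ and, for $r\ge2$,
\be
h^{(r)}=-\sum_{j=1}^{r-1}\frac{K'K''}{d_s(K')\,d_s(K'')}\,
h^{(j)}(K_1,\dots,K_j)\,h^{(r-j)}(K_{j+1},\dots,K_r),
\label{rec}
\ee
where $K'=K_1+\dots+K_j$ and $K''=K_{j+1}+\dots+K_r$. For real $s$, complex
conjugation of (\ref{ric}) gives $F_s^*=-F_{-s}$. Therefore
\be
|\chi_p|^2=G_1,\qquad G_s=\exp\frac{F_s-F_{-s}}{s}.
\ee
The kernels of $G_s$ are even in $s$, and for $s>0$ they depend on $s$ only
through the products $sK_j$.

Everything that follows rests on a lower bound for the denominators. For real
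$s\ne0$ put $z=E+s\omega$ and $E'^2=({\bf p}+s{\bf k})^2+M^2$, so that
$s\,d_s=(z-E')(z+E')$. Both factors have modulus at least $|s|\gamma$, and the
larger has modulus at least $(|z|^2+E'^2)^{1/2}$. Moreover $E'\ge M$, and
$|z|\ge E\gamma/|\omega|\ge E/\kappa$. Thus
\be
|d_s(K)|\ge\gamma\cE,\qquad\cE^2=M^2+E^2/\kappa^2 ,
\label{den}
\ee
for all real $s$, including $s=0$ by continuity. No assumption has been made on
the size of $K$.

Now fix $K_1,\dots,K_r$ and let $s$ be complex, with
\be
|\Im s|\le2\delta,\qquad\delta=\frac{\cE}{4\kappa^2\Gamma}.
\ee
Every partial sum $K$ of the momenta has $\gamma\le\Gamma$ and
$|K^2|\le\kappa^2\gamma^2$. Hence $|d_s(K)|\ge\gamma\cE/2$ and
$|K|/|d_s(K)|\le2\kappa/\cE$. The recursion (\ref{rec}) then gives
\be
|h^{(r)}|\le c_ry^{r-1},\qquad |F_s^{(r)}|\le\frac{2c_ry^{r-1}}{\Gamma\cE},
\qquad y=\frac{4\kappa^2}{\cE^2},
\label{cat}
\ee
where $c_1=1$ and $c_r=\sum_{j=1}^{r-1}c_jc_{r-j}$ are the Catalan numbers. Their
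generating function is $c(z)=(1-\sqrt{1-4z})/2$. It follows that the series for
$F_s$ converges for real $s$ whenever
\be
q\equiv\frac{16\kappa^2\|w\|}{M^2}<1 .
\label{q}
\ee
Derivatives bring only powers of $\Gamma$, so the series may be differentiated
term by term, and it solves (\ref{ric}).

The factor $1/\Gamma$ in (\ref{cat}) is the large phase of the mode. It cancels in
$G_s$. Indeed, in the narrower strip $|\Im s|\le\delta$ Cauchy's estimate gives
\[
|\partial_sF_s^{(r)}|\le\frac{2c_ry^{r-1}}{\delta\,\Gamma\cE}=2c_ry^r .
\]
Since $\ln G_s=\int_{-1}^1du\,(\partial_sF)_{us}$, the kernels of $\ln G_s$ are
bounded there by $4c_ry^r$. A subset of the momenta has a smaller $\Gamma$ and
hence a wider strip. So $G_s^{(r)}$ is bounded by the coefficient of $z^r$ in
$\exp[4c(yz)]$. This series has positive coefficients and equals $e^2$ at
$z=1/(4y)$. We conclude that $G_s^{(r)}$ is holomorphic in $s$ and satisfies
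\be
|G_s^{(r)}|\le e^2\Big(\frac{16\kappa^2}{\cE^2}\Big)^r,\qquad|\Im s|\le\delta .
\label{Gbound}
\ee

\section{The non-linear induced source}

Apply Taylor's theorem on the interval $0\le s\le1$, estimating the derivatives
by Cauchy's formula and (\ref{Gbound}). The term of order $s^{2N}$ in $G_s^{(r)}$,
and also the remainder left after removing all lower terms, are bounded by
\be
e^2\Big(\frac{16\kappa^2}{\cE^2}\Big)^r\Big(\frac{4\kappa^2\Gamma}{\cE}\Big)^{2N}.
\label{rem}
\ee
To integrate this over ${\bf p}$ we use $\cE\ge M$ in the term with $n$. In the
vacuum term we use, for $l=r+N\ge2$,
\be
\int\frac{d^3p}{(2\pi)^32E}\,\cE^{-2l}\le\frac1{4\pi^2}\int_0^\infty
\frac{E\,dE}{(M^2+E^2/\kappa^2)^l}\le\frac{\kappa^2M^2}{8\pi^2}\,M^{-2l}.
\ee

Only two pieces of (\ref{modesum}) are thus divergent: the vacuum terms with $r=0$
and $r=1$, taken at $s=0$. Their integrands are $1$ and
\be
G_0^{(1)}=-\frac{K^2}{2(pK)^2},\qquad\hbox{since}\quad
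G_s^{(1)}=-\frac{2K^2}{4(pK)^2-s^2(K^2)^2}.
\label{G1}
\ee
In dimensional regularisation the vacuum integral of $G_0^{(1)}$ is Lorentz
invariant and homogeneous of degree zero in $K$. It is therefore constant. Setting
${\bf k}=0$ shows that it is the derivative of the $r=0$ integral with respect to
$M^2$. After the usual $\overline{\rm MS}$ renormalisation of $m^2$ and $\lambda$
the two pieces add up to
\be
I_0(M^2)+I_0'(M^2)\,w,\qquad I_0(u)=\frac{u}{16\pi^2}\Big(\ln\frac u{\mu^2}-1\Big).
\label{I0}
\ee

Let $\Pi^{(r)}(s)$ be the renormalised kernels of (\ref{modesum}) with $|\chi_p|^2$
replaced by $G_s$. The $\Pi^{(r)}(1)$ are the retarded one-loop response functions.
Let $\Pi^{(r)}_j$ be the coefficient of $s^{2j}$, which is homogeneous of degree
$2j$ in the momenta, and let $\sigma_j(x)$ be the functional with these kernels.
Integration of (\ref{rem}) gives the first result.
{\it For all momenta in the cone, all $r\ge1$ and all $N\ge0$ with $r+N\ge2$,}
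\be
\Big|\Pi^{(r)}(1)-\sum_{j<N}\Pi_j^{(r)}\Big|\le
A\Big(\frac{16\kappa^2}{M^2}\Big)^r\Big(\frac{4\kappa^2\Gamma}M\Big)^{2N},\qquad
A=e^2\Big(\nu+\frac{\kappa^2M^2}{8\pi^2}\Big).
\label{kernel}
\ee

The case $N=0$ shows that the whole response series converges for $q<1$, however
slow or fast the background. For $N\ge1$ we use
$\Gamma^{2N}\le r^{2N-1}\sum_j\gamma_j^{2N}$ and sum over $r$.
{\it For $q<1$, uniformly in ${\bf x}$ and $t\le0$,}
\be
\Big|\langle\phi^2(x)\rangle-\sum_{j<N}\sigma_j(x)\Big|\le
A\Big(\frac{4\kappa^2}M\Big)^{2N}\,\overline{\gamma^{2N}}\,\sum_{r\ge1}r^{2N}q^r .
\label{summed}
\ee
Suppose in addition that $q\le e^{-2}$ and that $\gamma\le\gamma_0\le M/(8\kappa^2)$
on the support. Since $r^{2N}\le(2N/e)^{2N}e^r$, the right hand side is at most
$A[8N\kappa^2\gamma_0/(eM)]^{2N}$. Choosing for $N$ the integer part of
$M/(8\kappa^2\gamma_0)$, we bound the error by
\be
e^2A\,\exp\Big(-\frac{M}{4\kappa^2\gamma_0}\Big).
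\ee

The bound (\ref{kernel}) also covers an arbitrary smooth background of compact
support, order by order. Represent it on the surface $\gamma={\rm const}$ and take
$\kappa=\max_j|K_j|/\gamma$. The bound is polynomial in $\kappa$, while the Fourier
transform falls faster than any power. For $w(\epsilon x)$ the error is therefore
$O(\epsilon^{2N})$ at each fixed $r$. We make no claim on the sum over $r$ for
this wider class.

\section{Classical mechanical representation of the full response}

It remains to identify the $\sigma_j$. Expand $S=\sum_j(is)^jS_j$, where the $S_j$
are real, and put $P=\partial S_0$. Equation (\ref{ric}) becomes
\be
P^2=M_{loc}^2,\qquad
2P\partial S_j=-\partial^2S_{j-1}-\sum_{l=1}^{j-1}\partial S_l\,\partial S_{j-l}
\quad(j\ge1),
\label{hier}
\ee
and $G_s=\exp(2S_1-2s^2S_3+\dots)$. The series in $w$ for each $S_j$ converges for
$q<1$, by (\ref{cat}) and Cauchy's estimate.

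The first equation is the Hamilton--Jacobi equation of the particle action
$-\int M_{loc}\,d\tau$ proposed in Ref.~\cite{PS}. Its gradient shows that along
the integral curves of $P/M_{loc}$
\be
M_{loc}\frac{dP_\mu}{d\tau}=\frac12\partial_\mu M_{loc}^2 .
\ee
The equation with $j=1$ is the conservation law $\partial_\mu(G_0P^\mu)=0$. Each
mode thus defines a stream of classical particles with incoming momentum $p$ and
a conserved current. The superposition
\be
f(x,{\bf Q})=\int d^3p\;n({\bf p})\frac{G_0P^0}{E}\,\delta^3({\bf Q}-{\bf P}(x,p))
\ee
is the solution of the collisionless Boltzmann equation which starts from $n$ in
the remote past. Its scalar density $\int d^3Q\,f/((2\pi)^3Q^0)$, with
$(Q^0)^2={\bf Q}^2+M_{loc}^2$, is precisely the part of $\sigma_0$ containing $n$.

The vacuum part of $\sigma_0$ looks non-local, but is not. Differentiating
$P^2=M_{loc}^2$ shows that the three quantities $\partial S_0/\partial{\bf p}$ are
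constant along the stream. Hence their spatial Jacobian, which up to sign is
$Y=\det(\partial{\bf P}/\partial{\bf p})$, obeys the continuity equation with
velocity ${\bf P}/P^0$. This is Van Vleck's argument \cite{VV}. The density
$G_0P^0/E$ obeys the same equation, and both equal $1$ at $w=0$. They agree order
by order, because $pK\ne0$. So $G_0/E=Y/P^0$.

Write ${\bf P}={\bf p}+{\bf V}$ and interpolate along ${\bf p}+u{\bf V}$. The Piola
identity for the adjugate of a Jacobian matrix gives
\be
\frac{Y}{P^0}-\frac1{\sqrt{E^2+w}}=\nabla_{\bf p}\cdot\int_0^1du\,
\frac{{\rm adj}(1+u\,\partial{\bf V}/\partial{\bf p})\,{\bf V}}
{\sqrt{({\bf p}+u{\bf V})^2+M^2+w}} .
\label{piola}
\ee
By (\ref{rec}), at $s=0$ the kernel $V^{(j)}$ is rational and homogeneous of degree
$1-2j$ in the four-vector $p$. Its denominators obey $|pK|\ge E\gamma$. At fixed
momenta, therefore, ${\bf V}^{(j)}=O(E^{1-2j})$ and
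$\partial{\bf V}^{(j)}/\partial{\bf p}=O(E^{-2j})$. The $r$-th kernel of the vector
field under the divergence in (\ref{piola}) is then $O(E^{-2r})$. Its flux through
a large sphere vanishes for $r\ge2$.

At these orders we may thus replace $G_0/E$ by $(E^2+w)^{-1/2}$ in the vacuum
integral. The second derivative of the resulting integral with respect to $w$ is
$1/(16\pi^2M_{loc}^2)=I_0''(M_{loc}^2)$. Together with (\ref{I0}) this proves that
\be
\sigma_0(x)=I_0(M_{loc}^2(x))+\int\frac{d^3Q}{(2\pi)^3Q^0}\,f(x,{\bf Q}).
\label{kin}
\ee
The first term is the source produced by the Coleman--Weinberg potential
\cite{CW}. {\it Equation (\ref{summed}) with $N=1$ therefore states that the
classical gas reproduces the full non-linear one-loop source, with an error of
second order in $\gamma/M$.} Its linear part is the result of Ref.~\cite{PS}. Each
higher $\sigma_j$ is an integral over the streams of a local expression in
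$S_1,\dots,S_{2j+1}$, and by (\ref{hier}) these are transported along the same
trajectories.

Neither the order of the error nor the power of $\kappa$ in (\ref{q}) can be
improved in general. At $K=(i\gamma,{\bf 0})$, Eq.~(\ref{G1}) gives
$G^{(1)}_s=-2/(4E^2+s^2\gamma^2)$, so $\Pi^{(1)}_1>0$. To test the radius, take all
momenta equal to $K$. Then $V$ is parallel to $K$, and the first two equations of
(\ref{hier}) give $(PK)^2=(pK)^2+K^2w$ and $G_0\,PK=pK$. Hence
\be
G_0=\Big(1+\frac{K^2w}{(pK)^2}\Big)^{-1/2}.
\ee
For $K=(i\gamma,{\bf k})$ with $|K|=\kappa\gamma$, and ${\bf p}=0$, this is
$(1+\kappa^2w/M^2)^{-1/2}$. Let $n$ concentrate at ${\bf p}=0$, and let
$\nu\to\infty$ and $\gamma\to0$. Then $\Pi^{(r)}(1)/\nu$ tends to the Taylor
coefficients of this function. The number $16$ in (\ref{kernel}) thus cannot be
replaced by any number smaller than $1$.

This limit has a simple meaning. Slow particles trapped in a wave of amplitude $w$
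oscillate with frequency $|{\bf k}|\sqrt{w/2}/M$. For $\kappa\simeq|{\bf k}|/\gamma$,
condition (\ref{q}) says that this frequency is below a fixed fraction of $\gamma$.
The expansion converges up to the time scale of particle trapping, at which linear
Landau damping is known to fail \cite{ON}.

When the background is not slow, a mechanical description survives in modified
form. Write $\chi_p=Re^{-i\vartheta}$ and $\tilde P=\partial\vartheta$. The mode
equation is equivalent to de Broglie's equations \cite{dB}
\be
\tilde P^2=M_{loc}^2+\partial^2R/R,\qquad\partial_\mu(R^2\tilde P^\mu)=0 .
\ee
These describe particles only if $R\ne0$ and $\tilde P$ is timelike. Both
conditions hold for $q<1$. First, $R^2=G_1$ is an exponential. Second, at $s=1$
Eq.~(\ref{den}) and $c(z)\le2z$ give $\|h\|\le2\|w\|$ and
$|V|\le2\kappa\|w\|/\cE$. With $\tilde P=p+\Re V$ and $|p|\le\sqrt2\kappa\cE$ we get
\[
|\tilde P^2-M^2|\le4\sqrt2\,\kappa^2\|w\|+4\kappa^2\|w\|^2/M^2<M^2/2 .
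\]
Thus, if each stream is given its own local mass $(\tilde P^2)^{1/2}$, the
representation by streams is exact at every frequency scale.

\section{The self-consistent slow field}

We now let $\Phi$ be determined by (\ref{eom}), with $J$ in the class
(\ref{class}). The initial state is thermal, with the full Bose--Einstein
distribution. Let $I(u)$ be the renormalised equilibrium value of
$\langle\phi^2\rangle$ at squared mass $u$. Our stability assumption is that the
one-loop effective potential has positive curvature at $\bar\Phi$:
\be
U\equiv\frac\lambda3\bar\Phi^2+\frac{\lambda^2\bar\Phi^2}2I'(M^2)>0 .
\label{U}
\ee
The coupling need not be small. We set $M=1$. The constants $a,B,C,J_*$ below
depend on $\kappa$ and on the equilibrium, but not on the frequency scale of $J$.

Use the kernels $\Pi^{(r)}(s)$ for $\langle\phi^2\rangle$ in (\ref{eom}). The value
$s=1$ is the quantum theory. By (\ref{kin}), $s=0$ is the classical field coupled
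to the gas. The equation takes the form $D_s\Phi=J-{\cal N}_s[\Phi]$, with
\begin{align}
D_s(K)&=-K^2+\frac\lambda3\bar\Phi^2+\frac{\lambda^2\bar\Phi^2}2\Pi^{(1)}(s;K),\\
{\cal N}_s&=\frac\lambda2\bar\Phi\Phi^2+\frac\lambda6\Phi^3
+\frac{\lambda^2}4\bar\Phi\,\Pi^{(1)}[\Phi^2]+\frac\lambda2\Phi\,\Pi^{(1)}[w]
+\frac\lambda2\tilde\Phi\sum_{r\ge2}\Pi^{(r)}[w,\dots,w].
\label{N}
\end{align}

We first bound $D_s$ from below. For $s>0$ we have $\Pi^{(1)}(s;K)=\Pi(sK)$, where
$\Pi$ is the familiar thermal bubble (see, {\it e.g.}, Ref.~\cite{BLL}). Let primes
refer to the momentum ${\bf p}+{\bf k}$. Partial fractions in (\ref{G1}) and
symmetrisation give, up to the constant counterterm,
\be
\Pi(K)=-\int\frac{d^3p}{(2\pi)^32EE'}\left[\frac{(1+n+n')(E+E')}{(E+E')^2-\omega^2}
+\frac{(n-n')(E'-E)}{(E'-E)^2-\omega^2}\right].
\ee
Both numerators are non-negative. Hence, for ${\bf k}\ne0$,
\be
\Pi(\omega,{\bf k})=\Pi(0,{\bf k})-\omega^2\int_0^\infty\frac{d\varrho(z)}{z(z-\omega^2)},
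\qquad d\varrho\ge0 .
\ee
In terms of the Matsubara propagators $\Delta_l=[(2\pi lT)^2+E^2]^{-1}$,
\be
\Pi(0,{\bf k})-I'(M^2)=\frac T2\sum_l\int\frac{d^3p}{(2\pi)^3}(\Delta_l-\Delta_l')^2\ge0 .
\ee
Since $\Im[\omega/(z-s^2\omega^2)]>0$, these two relations and (\ref{U}) imply
$\Im(-D_s/\omega)\ge\gamma(|K|^2+U)/|\omega|^2$. Therefore
\be
|D_s(K)|\ge(\gamma^2+U)/\kappa .
\label{D}
\ee
By evenness and continuity this holds for all real $s$, and also for ${\bf k}=0$.

Next let $s$ be complex. For $|\Im s|\le1/(8\kappa^2\gamma)$, Cauchy's estimate and
(\ref{Gbound}) give $|\partial_sG_s^{(1)}|\le C\gamma/\cE^3$. This is integrable in
the vacuum term too, so $|\partial_s\Pi^{(1)}|\le C\gamma$. Also
$|\Pi^{(1)}(0;K)|\le C$, by (\ref{Gbound}) and (\ref{I0}). Let $\Omega_\Gamma$ be the
set of $s$ within distance $a/\Gamma$ of the interval $[-1,1]$. If
$a\le1/(8\kappa^2)$ is small enough, then for $s\in\Omega_\Gamma$ and
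$\gamma\le\Gamma$
\be
|D_s(K)|\ge\frac{\gamma^2+U}{2\kappa},\qquad|\Pi^{(1)}(s;K)|\le C(1+\gamma).
\ee
On the same set (\ref{Gbound}) gives $|\Pi^{(r)}(s)|\le A(16\kappa^2)^r$ for $r\ge2$.

Each term of (\ref{N}) contains at most one factor $\Pi^{(1)}$. The imaginary part
of its frequency does not exceed that of the total frequency, so its growth is
compensated by $D_s^{-1}$. Hence the kernels of $D_s^{-1}{\cal N}_s$, regarded as
a functional of $\Phi$, start at second order and are bounded by $C^r$.

Now iterate $\Phi=D_s^{-1}(J-{\cal N}_s[\Phi])$. The domain belonging to a subset
of the momenta contains $\Omega_\Gamma$. So the kernels $\Phi^{(r)}(s)$ of $\Phi$ as
a functional of $J$ are holomorphic and even on $\Omega_\Gamma$. By induction they
are bounded by the Taylor coefficients of the solution $X(z)$, $X(0)=0$, of
\be
X=Cz+\sum_{r\ge2}(CX)^r .
\ee
This solution is analytic near $z=0$ by the implicit function theorem. Therefore
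$|\Phi^{(r)}(s)|\le B^r$ on $\Omega_\Gamma$.

Choose $J_*\le e^{-2}/B$ so small that $\|J\|\le J_*$ implies (\ref{q}). This is
possible because $\|\Phi\|\le2B\|J\|$. The series then converges to a smooth
retarded solution for every $s\in[0,1]$. Let $\Phi_j$ be the coefficient of $s^{2j}$.
The field $\Phi_0$ solves the non-linear kinetic model. Each higher $\Phi_j$ solves
the same model linearised around $\Phi_0$, with a source built from lower orders
and from (\ref{hier}).

The Taylor remainder of $\Phi^{(r)}$ is at most $B^r(\Gamma/a)^{2N}$. Summing over
$r$ as in Section 3, and restoring $M$, we obtain the final result.
{\it If $U>0$ and $\|J\|\le J_*$, the renormalised equations (\ref{eom}) have a
retarded solution $\Phi$, and for every $N\ge1$}
\be
\sup_{t\le0,\,{\bf x}}\Big|\Phi-\sum_{j<N}\Phi_j\Big|\le
5B\|J\|\Big(\frac{2N}{e\,aM}\Big)^{2N}\,\overline{\gamma^{2N}},
\label{self}
\ee
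where the mean is taken over the spectrum of $J$.

For a source $J(\epsilon x)$ the quantum and the kinetic solutions thus differ by
$O(\epsilon^2)$, at amplitudes which stay finite as $\epsilon\to0$. If
$\gamma\le\gamma_0\le aM/2$, the choice $N=\lfloor aM/(2\gamma_0)\rfloor$ reduces the
error to at most $5e^2B\|J\|\exp(-aM/\gamma_0)$.

\section{Conclusion}

The equivalence between the one-loop dynamics of the broken phase and a classical
gas of variable mass has been extended from linear response to the sum of all
orders in the amplitude. The vacuum fluctuations are included and renormalised,
and at leading order in the gradients they contribute only the Coleman--Weinberg
term. The error of the gas is of second order in the ratio of frequency to mass,
both for the induced source and for the self-consistent field. For bounded
frequencies, local corrections along the same trajectories make it exponentially
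small.

The summed results hold for backgrounds of the form (\ref{class}) and for
amplitudes below the trapping scale, or below $J_*$ in the self-consistent
problem. They do not describe the evolution after trapping has set in, nor the
collisions which enter beyond one loop.

\end{document}
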